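\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\na}{\nabla^{\mathrm a}}
\newcommand{\Ds}{D^{\mathrm s}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp stability for the gradient rearrangement of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp quantitative form of the $L^1$ comparison between a $\BV$ function and its gradient rearrangement. The deficit controls, with the optimal exponent $2$, the asymmetry of the domain, the distance of the function from a translate of its rearrangement, and the corresponding distance for the truncated modulus of the gradient. The result holds for every convex anisotropy, with an explicit constant depending only on the dimension.

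As an application, we obtain quantitative Saint-Venant inequalities for three versions of the torsional rigidity.
\end{abstract}

\section{Introduction}

Let $n\ge2$, let $\Omega\subset\R^n$ be a measurable set with $0<|\Omega|<\infty$, and write
\[
\BV_0(\Omega):=\{u\in\BV(\R^n):\ u=0\text{ in }\R^n\setminus\Omega\}.
\]
This paper is about the stability of the $L^1$ comparison between a function of $\BV_0(\Omega)$ and the symmetric function obtained by rearranging its gradient.

The comparison originates in the work of Giarrusso and Nunziante \cite{GN} on Hamilton--Jacobi equations. Given $u\in W^{1,p}_0(\Omega)$, let $u^\star$ be the radially decreasing function on the ball $\Omega^\sharp$ of measure $|\Omega|$ which vanishes on the boundary and for which $|\nabla u^\star|$ is the increasing rearrangement of $|\nabla u|$. Then
\begin{equation}\label{eq:comp}
\norm{u}_{L^1}\le\norm{u^\star}_{L^1}.
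\end{equation}
The equality case was settled in \cite{Me}. Other norms are studied in \cite{ALT,Ci,FP,Ta}, and non-zero traces in \cite{AG}.

Amato, Gentile, Nitsch and Trombetti \cite[Theorem 1.2]{AGNT} extended \eqref{eq:comp} to non-negative $u\in\BV_0(\Omega)$, by turning the singular part of $Du$ into a constant boundary value for $u^\star$. Paoli and Yang \cite{PY} then replaced the Euclidean norm by a smooth strictly convex one. They point out that a characterization of equality is missing in that setting.

The only quantitative version of \eqref{eq:comp} known to us is due to Amato and Barbato. It involves the Fraenkel asymmetry $\alpha(\Omega)$ and the Schwarz rearrangement $u^\sharp$.

\begin{theorem}[{\cite[Theorem 1.1]{AB}}]\label{thm:AB}
Let $\Omega$ be bounded and open, and let $u\in W^{1,1}_0(\Omega)$ satisfy $0<m_1\le|\nabla u|\le m_2$ a.e.\ in $\Omega$. There are $\theta=\theta(n)>0$ and $c_1,c_2>0$, depending on $n,|\Omega|,m_1,m_2$, such that
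\[
c_1\,\alpha(\Omega)^3+c_2\inf_{x_0\in\R^n}\norm{u\pm u^\sharp(\cdot+x_0)}_{L^1}^{\theta}\le\norm{u^\star}_{L^1}-\norm{u}_{L^1}.
\]
\end{theorem}

The optimal powers are left open in \cite{AB}, and only partial results are obtained there on the almost radiality of $|\nabla u|$. We show that both optimal powers are $2$, that no bound on the gradient is needed, and that the estimate holds in $\BV$ for every anisotropy.

Fix a bounded open convex set $K\subset\R^n$ containing the origin, not necessarily smooth or symmetric, and put
\[
H(\xi):=\sup_{y\in K}y\cdot\xi,\qquad \rho(x):=\inf\{r>0:\ x\in rK\}.
\]
From now on $\Omega^\sharp:=RK$, where $R$ is chosen so that $|RK|=|\Omega|$, and
\begin{equation}\label{eq:alpha}
\alpha(\Omega):=\min_{x_0\in\R^n}\frac{|\Omega\,\triangle\,(x_0+\Omega^\sharp)|}{|\Omega|}.
\end{equation}
For a non-negative $u\in\BV_0(\Omega)$ we set $f:=H(-\na u)$ and
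\begin{equation}\label{eq:ustar}
u^\star(x):=\frac{|\Ds u|_H(\R^n)}{\Per_H(\Omega^\sharp)}+\int_{\rho(x)}^R f_*(|K|r^n)\,dr\qquad\text{for }x\in\Omega^\sharp,
\end{equation}
with $u^\star=0$ elsewhere (the notation is explained in Section \ref{sec:prel}). Thus $H(-\nabla u^\star)=f_\sharp$ in $\Omega^\sharp$. When $K$ is the unit ball, $u^\star$ is the rearrangement of \cite{AGNT}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $u\in\BV_0(\Omega)$ be non-negative and not a.e.\ zero, and let
\[
\eps:=1-\frac{\norm{u}_{L^1}}{\norm{u^\star}_{L^1}}.
\]
Then $\eps\ge0$ and
\begin{equation}\label{eq:main0}
\norm{u^\sharp-u^\star}_{L^1}\le(2n-1)\,\eps\,\norm{u^\star}_{L^1}.
\end{equation}
Moreover, if $x_0$ attains the minimum in \eqref{eq:alpha} and $L\ge|Du|_H(\R^n)/|\Omega|$, then
\begin{align}
\alpha(\Omega)&\le C_n\sqrt\eps,\label{eq:main1}\\
\norm{u-u^\star(\cdot-x_0)}_{L^1(\R^n)}&\le C_n\sqrt\eps\,\norm{u^\star}_{L^1},\label{eq:main2}\\
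\norm{\min\{f,L\}-\min\{f_\sharp(\cdot-x_0),L\}}_{L^1(\R^n)}&\le C_n\sqrt\eps\,L|\Omega|.\label{eq:main3}
\end{align}
Here $C_n:=8(n+2)^{3/2}\gamma_n=O(n^{10})$, with $\gamma_n$ as in Theorem \ref{thm:FMP}.
\end{theorem}

The constant in \eqref{eq:main0} is optimal. So is the power of $\eps$ in each of \eqref{eq:main1}--\eqref{eq:main3}, already in the class of Theorem \ref{thm:AB} (Remark \ref{rem:sharp}). If $u\in W^{1,1}(\R^n)$ and $f$ is bounded, the choice $L=\norm{f}_{L^\infty}$ removes the truncation from \eqref{eq:main3}. The theorem also settles the equality case: equality holds in \eqref{eq:comp} if and only if $\Omega=x_0+\Omega^\sharp$ and $u=u^\star(\cdot-x_0)$, up to null sets, for some $x_0$.

For $u=\chi_\Omega$, estimate \eqref{eq:main1} is a form of the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}, which is an ingredient of our proof. For the torsion function, it gives the sharp quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}. The latter was recently proved with a computable constant by Guerra, Machado and Ramos \cite{GMR}.

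Applying quantitative isoperimetry only to level sets close to $\Omega$, as in \cite{BD,AB}, leads to the power $3$. The idea of reaching the power $2$ by also using the oscillation of the gradient, so as to carry information from one level to another, appears in \cite{GMR}. That argument relies on the torsion equation, on the strong isoperimetric inequality of Fusco and Julin, and on a reduction to bounded sets. We have no equation and proceed differently. We compose $u$ with a shifted inverse of the profile of $u^\star$, and show by convex duality that the resulting function is $1$-Lipschitz up to a small measure. Two integrations by parts then compare $\Omega$ directly with any level set of $u$.

As applications, we prove Saint-Venant inequalities with a remainder $\alpha(\Omega)^2$ for
\begin{itemize}
\item the anisotropic $p$-torsional rigidity;
\item the penalized torsional rigidity $T_{\mathcal F}$ of \cite{AGNT};
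\item the torsional rigidity $T_{\mathcal G}$ of \cite{AGNT}, related to optimal insulation.
\end{itemize}

Section \ref{sec:prel} collects the tools, Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:appl} the applications.

\section{Notations and preliminaries}\label{sec:prel}

\subsection{Functions of bounded variation}

Our reference is \cite{AFP}. For $v\in\BV(\R^n)$ we write $Dv=\na v\,\mathcal L^n+\Ds v$, with $\Ds v\perp\mathcal L^n$. For a vector measure $\nu$ and a set $E$ of finite perimeter, let
\[
|\nu|_H:=H\Bigl(-\frac{d\nu}{d|\nu|}\Bigr)|\nu|,\qquad
\Per_H(E):=|D\chi_E|_H(\R^n)=\int_{\partial^*E}H(\nu_E)\,d\mathcal H^{n-1},
\]
where $\nu_E$ is the outer normal. Then $\Per_H(rK)=n|K|r^{n-1}$. Also, $x\cdot\nabla\rho=\rho$ and $H(\nabla\rho)=1$ a.e.

\begin{theorem}[{\cite[Theorem 1.1]{FMP}}]\label{thm:FMP}
If $E$ has finite perimeter and $0<|E|<\infty$, then
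\[
\Per_H(E)\ge n|K|^{\frac1n}|E|^{1-\frac1n}\Bigl(1+\frac{\alpha(E)^2}{\gamma_n^2}\Bigr),\qquad \gamma_n:=\frac{181\,n^7}{(2-2^{1-1/n})^{3/2}}.
\]
\end{theorem}

We shall use two standard facts \cite[Proposition 3.73, Theorems 3.83 and 3.99]{AFP}. If $z\in\BV_{\rm loc}(\R^n)$, then $\na z=0$ a.e.\ on each set $\{z=c\}$. Moreover,
\begin{equation}\label{eq:pos}
\na z_+=\chi_{\{z>0\}}\na z,\qquad \Ds z_+=\vartheta\,\Ds z\quad\text{for a Borel function }0\le\vartheta\le1.
\end{equation}

Let $u\in\BV_0(\Omega)$ be non-negative, and put $E_t:=\{u>t\}$ and $S:=|\Ds u|_H(\R^n)$. The Fleming--Rishel formula \cite[Theorem 3.40]{AFP} says that $Du=\int_0^\infty D\chi_{E_t}\,dt$ and $|Du|=\int_0^\infty|D\chi_{E_t}|\,dt$ as measures. Hence the polar vectors of $Du$ and $D\chi_{E_t}$ agree for a.e.\ $t$, and $|Du|_H=\int_0^\infty|D\chi_{E_t}|_H\,dt$.

Choose a Lebesgue-null Borel set $Z$ which carries $\Ds u$ and contains the approximate discontinuity set of $u$. Put $p(t):=|D\chi_{E_t}|_H(Z)$, so that $\int_0^\infty p\,dt=S$. On $\partial^*E_t\setminus Z$ the approximate limit of $u$ equals $t$. Therefore, for every bounded Borel function $k\ge0$,
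\begin{equation}\label{eq:coarea}
\int_0^\infty k(t)\Per_H(E_t)\,dt=\int_\Omega k(u)f\,dx+\int_0^\infty k(t)p(t)\,dt.
\end{equation}
The function $v:=\int_0^uk(t)\,dt$ belongs to $\BV_0(\Omega)$ and satisfies $|Dv|_H\le\int_0^\infty k(t)|D\chi_{E_t}|_H\,dt$. Restricting this inequality to $\R^n\setminus Z$ and to $Z$, we get
\begin{equation}\label{eq:chain}
H(-\na v)\le k(u)f\ \text{ a.e.},\qquad |\Ds v|_H(\R^n)\le\int_0^\infty k(t)p(t)\,dt.
\end{equation}

\subsection{Rearrangements of functions}

For a measurable $\varphi\ge0$ on $\Omega$, let $\varphi^*$ and $\varphi_*$ be its decreasing and increasing rearrangements on $(0,|\Omega|)$. We set
\[
\varphi^\sharp(x):=\varphi^*(|K|\rho(x)^n),\qquad\varphi_\sharp(x):=\varphi_*(|K|\rho(x)^n)
\]
in $\Omega^\sharp$, and extend both by zero.

Dilating $K$ does not change $u^\star$. The statement of Theorem \ref{thm:main} is invariant under dilations of $K$, dilations of $\R^n$ and multiplication of $u$ by a positive constant, provided $L$ is rescaled like $f$. So, until the end of its proof, we assume
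\[
|\Omega|=1,\qquad K=\Omega^\sharp,\qquad\norm{u^\star}_{L^1}=1.
\]
Define
\[
g(r):=f_*(r^n),\qquad\Psi(r):=\int_0^rg,\qquad b:=\frac Sn,\qquad M:=b+\Psi(1),\qquad U:=M-\Psi.
\]
Since $g$ is non-decreasing, $U$ is concave and continuous on $[0,1]$, and $u^\star=U(\rho)$ in $K$. We also set $w(t):=|E_t|^{1/n}$ for $t\ge0$, and
\[
W(t):=\max\{r\in[0,1]:\ U(r)\ge t\}\ \text{ for }t<M,\qquad W(t):=0\ \text{ for }t\ge M.
\]
The function $W$ is non-increasing and equals $1$ on $(-\infty,0]$. It is positive on $(-\infty,M)$, and concave there because $U$ is concave. Since $U$ is strictly decreasing where $U<M$, we have, for $r\in[0,1)$ and $t\in\R$,
\begin{equation}\label{eq:W}
W(t)>r\iff U(r)>t,\qquad\qquad\Psi(W(t))=M-\min\{\max\{t,b\},M\}.
\end{equation}
In particular $\{u^\star>t\}=W(t)K$ and $\{u^\sharp>t\}=w(t)K$ for $t\ge0$, up to null sets.

\begin{lemma}\label{lem:profile}
We have $1\le M\le n+1$ and $W(t)^n\ge1-t$ for $t\ge0$. Furthermore,
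\begin{equation}\label{eq:mass}
n=S+\int_K\rho\,g(\rho)\,dx\le|Du|_H(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
An integration by parts gives $1=\int_0^1U\,nr^{n-1}dr=b+\int_0^1g\,r^ndr$. This is the equality in \eqref{eq:mass}, and the inequality follows from $\rho\le1$ in $K$. Integrating $(1-r)M\le U(r)\le M$ gives the bounds on $M$. Finally, since $g$ is non-decreasing,
\[
nU(r)\ge S+\int_r^1g(s)\,ns^{n-1}ds\ge(1-r^n)\,|Du|_H(\R^n)\ge n(1-r^n).
\]
By \eqref{eq:W}, $W(t)>r$ whenever $r^n<1-t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the linear estimate. It follows from the argument of \cite{GN,AGNT} once a suitable weight is inserted.

\begin{prop}\label{prop:linear}
We have $\eps\ge0$ and
\begin{equation}\label{eq:linear}
\int(u^\sharp-u^\star)_+\,dx\le(n-1)\eps,\qquad
\int_0^\infty(W^n-w^n)_+\,dt=\int(u^\star-u^\sharp)_+\,dx\le n\eps.
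\end{equation}
\end{prop}

\begin{proof}
Fix $r\in(0,1)$. The set $\{t>0:w(t)>r\}$ is an interval $(0,\tau)$, possibly empty. If it is not empty, then $|\{u\ge\tau\}|\ge r^n$, so $|\{0<u<\tau\}|\le1-r^n$. The Wulff inequality, \eqref{eq:coarea} and the Hardy--Littlewood inequality give
\[
\int_0^\tau nw^{n-1}dt\le\int_{\{0<u<\tau\}}f\,dx+S\le\int_r^1g(s)\,ns^{n-1}ds+S.
\]
On the other hand, by \eqref{eq:W} and an integration by parts,
\[
\int_0^{U(r)}W^{n-1}dt=r^{n-1}U(r)+\int_r^1(n-1)s^{n-2}U(s)\,ds=b+\int_r^1g(s)s^{n-1}ds.
\]
Hence
\begin{equation}\label{eq:tails}
\int_0^\infty\chi_{\{w>r\}}\,nw^{n-1}dt\le\int_0^\infty\chi_{\{W>r\}}\,nW^{n-1}dt.
\end{equation}

Let $\omega(r):=n$ if $u^*(r^n)>U(r)$, and $\omega(r):=n-1$ otherwise. Put
\[
a(r):=r^{1-n}\int_0^r\omega(s)s^{n-1}ds.
\]
Then $0\le a(r)\le r$, so $a'=\omega-(n-1)a/r\ge0$ a.e. Multiplying \eqref{eq:tails} by $a'(r)$ and integrating in $r$, we find
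\[
\int_0^\infty n\,a(w)w^{n-1}dt\le\int_0^\infty n\,a(W)W^{n-1}dt.
\]
Since $na(r)r^{n-1}=\int_{rK}\omega(\rho)\,dx$, this reads $\int_K\omega(\rho)(u^\sharp-u^\star)\,dx\le0$. By the choice of $\omega$, it is the first inequality in \eqref{eq:linear}. In particular $\eps\ge0$. The second one follows from $\int(u^\star-u^\sharp)\,dx=\eps$.
\end{proof}

Next we measure how far $f$ is from being a function of $u$. For $r\in[0,1]$ and $\lambda\ge0$, let
\[
\widehat\Psi(\lambda):=\max_{s\in[0,1]}\bigl(s\lambda-\Psi(s)\bigr),\qquad G(r,\lambda):=\Psi(r)+\widehat\Psi(\lambda)-r\lambda.
\]
Then $G\ge0$, $G(r,g(r))=0$ for $r\in(0,1)$, and
\begin{equation}\label{eq:G}
G(r,\lambda)\ge(s-r)\lambda-\Psi(s)+\Psi(r)\qquad\text{for all }s\in[0,1].
\end{equation}
With $\Delta(t):=\Per_H(E_t)-nw(t)^{n-1}\ge0$, we introduce the non-negative quantities
\[
\cE:=\int_\Omega G(W(u),f)\,dx+\int_0^\infty(1-W)p\,dt,\qquad\cI:=\int_0^\infty W\Delta\,dt.
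\]

\begin{prop}\label{prop:energy}
We have $\cE+\cI\le n(n+1)\eps$.
\end{prop}

\begin{proof}
By \eqref{eq:coarea} with $k=W$,
\[
\cE+\cI=\int_\Omega\widehat\Psi(f)\,dx+S+\int_\Omega\Psi(W(u))\,dx-\int_0^\infty nWw^{n-1}dt.
\]
Since $f$ and $g(\rho)$ are equimeasurable, \eqref{eq:mass} yields
\[
\int_\Omega\widehat\Psi(f)\,dx+S=\int_K\bigl(\rho g(\rho)-\Psi(\rho)\bigr)dx+S=\int_0^\infty nW^ndt-\int_K\Psi(\rho)\,dx.
\]
By \eqref{eq:W} and Fubini's theorem,
\[
\int_\Omega\Psi(W(u))\,dx=\int_b^M(1-w^n)\,dt,\qquad\int_K\Psi(\rho)\,dx=\int_b^M(1-W^n)\,dt.
\]
Therefore
\[
\cE+\cI=\int_0^\infty nW(W^{n-1}-w^{n-1})\,dt+\int_b^M(W^n-w^n)\,dt.
\]
As $W(W^{n-1}-w^{n-1})\le(W^n-w^n)_+$, the claim follows from \eqref{eq:linear}.
\end{proof}

The following lemma is geometric. If $\Omega$ almost contains $A+(1-r)K$, then it compares the position of $A$ relative to $rK$ with that of $\Omega$ relative to $K$.

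\begin{lemma}\label{lem:geom}
Let $0<r\le1$ and let $A\subset\Omega$ be measurable. Let $v\in\BV_0(\Omega)$ satisfy $0\le v\le1-r$ and $v=1-r$ on $A$. Put
\[
q:=\bigl(H(-\na v)-1\bigr)_+,\qquad e:=\int_{\R^n}q\,dx+|\Ds v|_H(\R^n).
\]
Then, for every $y\in\R^n$,
\begin{align}
|A\setminus(y+rK)|&\le|\Omega\setminus(y+K)|+e,\label{eq:geom1}\\
|(y+K)\setminus\Omega|&\le4\,|(y+rK)\setminus A|+2e\qquad\text{if }r^n\ge\tfrac12.\label{eq:geom2}
\end{align}
\end{lemma}

\begin{proof}
We may take $y=0$. Recall that $\na v=0$ a.e.\ in $A$ and in $\R^n\setminus\Omega$. For every Borel field $X$ with values in $\overline K$ and every Borel function $0\le\vartheta\le1$,
\begin{equation}\label{eq:field}
-X\cdot\na v\le1+q\ \text{ a.e.},\qquad-\int\vartheta X\cdot d\Ds v\le|\Ds v|_H(\R^n).
\end{equation}

To prove \eqref{eq:geom1}, take
\[
\zeta:=(\rho+v-1)_+-(\rho-1)_+,\qquad X(x):=\frac{x}{\max\{\rho(x),r\}}.
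\]
Then $0\le\zeta\le v$ and $\zeta=0$ in $rK$. By \eqref{eq:pos}, $\zeta\in\BV(\R^n)$ and $\Ds\zeta=\vartheta\Ds v$. Outside $rK$ we have
\[
X\cdot\na\zeta=\chi_{\{\rho+v>1\}}(1+X\cdot\na v)-\chi_{\{\rho>1\}}.
\]
Up to null sets, this expression vanishes outside $\Omega$, equals $1-\chi_{\{\rho>1\}}$ in $A$, and is at least $-q-\chi_{\{\rho>1\}}$ in $\Omega\setminus A$. Thus
\[
X\cdot\na\zeta\ge\chi_{A\setminus rK}-\chi_{\Omega\setminus K}-q\qquad\text{a.e.\ in }\R^n.
\]
The field $X$ is Lipschitz, takes values in $\overline K$, and has $\dive X\ge0$. Using \eqref{eq:field} for the singular part, we get
\[
0\ge-\int\zeta\dive X\,dx=\int X\cdot dD\zeta\ge|A\setminus rK|-|\Omega\setminus K|-e.
\]

To prove \eqref{eq:geom2}, take instead
\[
\zeta:=(1-v-\rho)_+-(r-\rho)_+,\qquad X(x):=\frac{r^{n-1}x}{\max\{\rho(x),r\}^n}.
\]
Now $\zeta\in\BV(\R^n)$ vanishes outside $K$, equals $1-r-v$ in $rK$, and satisfies $\Ds\zeta=-\vartheta\Ds v$. Again $X$ is Lipschitz with values in $\overline K$, and $\dive X=\frac nr\chi_{rK}$. Since $n(\frac1r-1)\le r^{-n}-1\le1$,
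\[
\int X\cdot dD\zeta=-\frac nr\int_{rK}(1-r-v)\,dx\ge-|rK\setminus A|.
\]
In $rK$ we have $X\cdot\na\zeta=-X\cdot\na v\le\chi_{\Omega\setminus A}+q$. Outside $rK$,
\[
X\cdot\na\zeta=\Bigl(\frac r\rho\Bigr)^{n-1}\chi_{\{\rho+v<1\}}\Bigl(-\frac x\rho\cdot\na v-1\Bigr)\le q-\frac12\chi_{K\setminus\Omega}.
\]
Together with \eqref{eq:field}, these bounds give
\[
\tfrac12|K\setminus(rK\cup\Omega)|\le|(rK\cap\Omega)\setminus A|+|rK\setminus A|+e.
\]
Adding $\frac12|rK\setminus\Omega|\le|rK\setminus\Omega|$, we conclude that $\frac12|K\setminus\Omega|\le2|rK\setminus A|+e$.
\end{proof}

We apply the lemma to a function of $u$. The shift $\eta$ below is what makes the error linear in $\cE$, for every profile $U$.

\begin{prop}\label{prop:levels}
Let $\eta>0$, $0<t\le M$ and $y\in\R^n$. Then
\begin{align}
|\{u\ge t\}\setminus(y+W(t-\eta)K)|&\le|\Omega\setminus(y+K)|+\frac\cE\eta,\label{eq:in}\\
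|(y+K)\setminus\Omega|&\le4\,|(y+W(t-\eta)K)\setminus E_t|+\frac{2\cE}\eta\qquad\text{if }t\le\tfrac12.\label{eq:out}
\end{align}
\end{prop}

\begin{proof}
Let $r:=W(t-\eta)>0$, $A:=\{u\ge t\}$ and
\[
v:=1-W\bigl(\min\{u,t\}-\eta\bigr).
\]
Then $v=\int_0^uk$, where $k(\tau):=-W'_+(\tau-\eta)$ for $0\le\tau<t$ and $k(\tau):=0$ for $\tau\ge t$. The function $k$ is bounded, because $W$ is concave on $(-\infty,M)$ and $t-\eta<M$. So $v$ satisfies the assumptions of Lemma \ref{lem:geom}.

For every $\tau\ge0$ we have
\[
\eta k(\tau)\le W(\tau-\eta)-W(\tau)\le1-W(\tau),
\]
by concavity if $\tau<t$ and trivially otherwise. By \eqref{eq:W}, the function $\Psi\circ W$ is $1$-Lipschitz. Hence \eqref{eq:G} with $s=W(\tau-\eta)$ gives
\[
G(W(\tau),\lambda)\ge\lambda\bigl(W(\tau-\eta)-W(\tau)\bigr)-\eta\ge\eta\bigl(k(\tau)\lambda-1\bigr).
\]
By \eqref{eq:chain}, it follows that
\[
\eta e\le\int_\Omega\eta\bigl(k(u)f-1\bigr)_+dx+\int_0^\infty\eta kp\,d\tau\le\cE.
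\]
If $t\le\frac12$, then $r^n\ge W(t)^n\ge\frac12$ by Lemma \ref{lem:profile}. Since $E_t\subset A$, Lemma \ref{lem:geom} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:main0} is the sum of the two inequalities in \eqref{eq:linear}. For the others, translate so that $x_0=0$ and write $\alpha:=\alpha(\Omega)$. Thus $|\Omega\setminus K|=|K\setminus\Omega|=\alpha/2$. We shall use that $\eps\le1$ and that
\begin{equation}\label{eq:shift}
\int_0^M\bigl(W(t-\eta)^n-W(t)^n\bigr)dt\le\int_{-\eta}^0W^ndt=\eta,
\end{equation}
where the first integrand is non-negative.

\medskip\noindent\emph{Step 1: the domain.}
By Theorem \ref{thm:FMP} and $w\le1$, for a.e.\ $t>0$ there is a point $y_t$ such that
\[
|(y_t+w(t)K)\setminus E_t|\le\frac{\gamma_n}2\sqrt{\frac{\Delta(t)}n}.
\]
(This is trivial if $w(t)=0$.) Since $\alpha\le2|(y_t+K)\setminus\Omega|$, inequality \eqref{eq:out} gives, for a.e.\ $t\in(0,\frac12)$,
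\[
\alpha\le4\gamma_n\sqrt{\frac{\Delta(t)}n}+8\bigl(W(t-\eta)^n-w(t)^n\bigr)_++\frac{4\cE}\eta.
\]
On $(0,\frac12)$ we have $W\ge2^{-1/n}\ge\frac23$, so the mean of $\Delta$ over this interval is at most $3\cI$. Averaging in $t$ and using Jensen's inequality, \eqref{eq:shift} and \eqref{eq:linear}, we obtain
\[
\alpha\le4\gamma_n\sqrt{\frac{3\cI}n}+16(\eta+n\eps)+\frac{4\cE}\eta.
\]
The infimum over $\eta>0$ of $16\eta+4\cE/\eta$ is $16\sqrt\cE$. By Proposition \ref{prop:energy},
\begin{equation}\label{eq:kappa}
\alpha\le\bigl(7\gamma_n\sqrt{n+1}+32(n+1)\bigr)\sqrt\eps\le\kappa\sqrt\eps,\qquad\kappa:=8\gamma_n\sqrt{n+1}.
\end{equation}
As $(n+2)\kappa\le C_n$, this proves \eqref{eq:main1}.

\medskip\noindent\emph{Step 2: the function.}
Since $u^\star\le M$, \eqref{eq:linear} gives
\[
\int(u-M)_+\,dx=\int(u^\sharp-M)_+\,dx\le(n-1)\eps.
\]
By \eqref{eq:in} with $y=0$ and \eqref{eq:shift},
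\begin{align*}
\int(u-u^\star)_+\,dx&=\int_0^M|E_t\setminus W(t)K|\,dt+\int(u-M)_+\,dx\\
&\le M\Bigl(\frac\alpha2+\frac\cE\eta\Bigr)+\eta+(n-1)\eps.
\end{align*}
Now $\norm{u-u^\star}_{L^1}=2\int(u-u^\star)_+\,dx+\eps$. Optimizing in $\eta$ and using $M\le n+1$, Proposition \ref{prop:energy} and \eqref{eq:kappa}, we find
\[
\norm{u-u^\star}_{L^1}\le M\alpha+4\sqrt{M\cE}+(2n-1)\eps\le(n+2)\kappa\sqrt\eps.
\]
This proves \eqref{eq:main2}.

\medskip\noindent\emph{Step 3: the gradient.}
For $\lambda>0$ let $r_\lambda:=|\{x\in\Omega:f\le\lambda\}|^{1/n}$. Then $g>\lambda$ on $(r_\lambda,1)$, and $\{f_\sharp>\lambda\}=K\setminus r_\lambda K$ up to a null set. The sets $\{f>\lambda\}$ and $\{f_\sharp>\lambda\}$ have equal measure, so
\[
J:=\norm{\min\{f,L\}-\min\{f_\sharp,L\}}_{L^1}=2\int_0^L\bigl|\{f\le\lambda\}\cap(K\setminus r_\lambda K)\bigr|\,d\lambda.
\]
Given $\sigma>0$, the set under the integral is covered by $K\setminus\Omega$ and the two sets
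\begin{align*}
Q_\lambda&:=\{x\in\Omega:\ f\le\lambda,\ W(u)>r_\lambda+\sigma\},\\
Q'_\lambda&:=\{x\in K\setminus r_\lambda K:\ W(u)\le r_\lambda+\sigma\}.
\end{align*}

At a point of $Q_\lambda$ we have $f\le\lambda<g(W(u)-\sigma)$. For $\sigma<r\le1$, \eqref{eq:G} with $s=r-\sigma$ gives $G(r,f)\ge\sigma(g(r-\sigma)-f)$. Hence, by Fubini's theorem,
\[
\int_0^\infty|Q_\lambda|\,d\lambda\le\frac1\sigma\int_\Omega G(W(u),f)\,dx\le\frac\cE\sigma.
\]

If $r_\lambda+\sigma\ge1$, then $|Q'_\lambda|\le1-r_\lambda^n\le n\sigma$. Otherwise let $t:=U(r_\lambda+\sigma)\in(0,M]$. By \eqref{eq:W} we have $Q'_\lambda\subset\{u\ge t\}\setminus r_\lambda K$. Since $U'\le-\lambda$ a.e.\ on $(r_\lambda,1)$, we also have $W(t-\eta)\le r_\lambda+\sigma+\eta/\lambda$. So \eqref{eq:in} yields
\[
|Q'_\lambda|\le\frac\alpha2+\frac\cE\eta+n\Bigl(\sigma+\frac\eta\lambda\Bigr)\qquad\text{for every }\eta>0.
\]
In both cases $|Q'_\lambda|\le\frac\alpha2+n\sigma+2\sqrt{n\cE/\lambda}$. Collecting these bounds,
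\[
J\le2\Bigl(\alpha L+\frac\cE\sigma+n\sigma L+4\sqrt{n\cE L}\Bigr).
\]
Optimizing in $\sigma$ gives $J\le2\alpha L+12\sqrt{n\cE L}$. Finally $L\ge n$ by \eqref{eq:mass}, so
\[
J\le L\bigl(2\alpha+12\sqrt\cE\bigr)\le3\kappa L\sqrt\eps.
\]
This proves \eqref{eq:main3}.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
Let $\Omega=K$ with $|K|=1$, and let $u=\chi_K+\chi_{rK}$ with $0<r<1$. Then $u=u^\sharp$ and $u^\star=(1+r^{n-1})\chi_K$, so
\[
\frac{\norm{u^\sharp-u^\star}_{L^1}}{\norm{u^\star}_{L^1}-\norm{u}_{L^1}}=1+\frac{2r(1-r^{n-1})}{1-r}\longrightarrow2n-1\qquad\text{as }r\to1.
\]
Thus the constant in \eqref{eq:main0} cannot be lowered.

Now let $K=B$ be the unit ball, $A_\tau:=\operatorname{diag}(e^\tau,e^{-\tau},1,\dots,1)$ and
\[
u_\tau(x):=\int_{|A_\tau^{-1}x|}^1(1+r)\,dr\qquad\text{in }\Omega_\tau:=A_\tau B.
\]
For small $|\tau|$, the function $f_\tau:=|\nabla u_\tau|$ takes values in $[\frac12,3]$ on $\Omega_\tau$. Also $\norm{u_\tau}_{L^1}=\norm{u_0}_{L^1}$ and $u_0^\star=u_0$. The inequality $r\lambda\le r+\frac12r^2+\frac12(\lambda-1)^2$, which is an equality for $\lambda=1+r$, gives
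\[
n\norm{u_\tau^\star}_{L^1}=\int_B|x|\,(f_\tau)_\sharp\,dx\le\int_B\Bigl(|x|+\frac{|x|^2}2\Bigr)dx+\frac12\int_{\Omega_\tau}(f_\tau-1)^2dx.
\]
The right-hand side is a smooth even function of $\tau$, equal to $n\norm{u_0}_{L^1}$ at $\tau=0$. Hence $\eps=O(\tau^2)$, whereas the ellipsoids satisfy $\alpha(\Omega_\tau)\ge c|\tau|$. The superlevel sets of $u_\tau$ are dilates of $\Omega_\tau$, and $f_\tau\ge\frac12$ there. So, for every $y$,
\begin{align*}
\norm{u_\tau-u_\tau^\sharp(\cdot-y)}_{L^1}&\ge\alpha(\Omega_\tau)\norm{u_0}_{L^1},\\
\norm{f_\tau-(f_\tau)_\sharp(\cdot-y)}_{L^1}&\ge\tfrac12\alpha(\Omega_\tau)|B|.
\end{align*}
In view of \eqref{eq:main0}, in none of \eqref{eq:main1}--\eqref{eq:main3} can $\sqrt\eps$ be replaced by $o(\sqrt\eps)$.
\end{remark}

\begin{remark}[Sign-changing functions]
Let $K=-K$, and let $u\in W^{1,1}(\R^n)$ vanish outside $\Omega$. Theorem \ref{thm:main} applies to $|u|$, which has the same $f$; put $u^\star:=|u|^\star$. Normalize $|K|=|\Omega|=1$ and choose the sign of $u$ so that $m:=|\{u<0\}|\le\frac12$.

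Let $f_1$ and $f_2$ be the restrictions of $f$ to $\{u<0\}$ and to the rest of $\Omega$. The maps $s\mapsto2s$ on $(0,m)$ and $s\mapsto s+\min\{s,m\}$ on $(0,1-m)$ together push Lebesgue measure forward to Lebesgue measure on $(0,1)$. So \eqref{eq:comp} for $u_\pm$ and the Hardy--Littlewood inequality give
\begin{align*}
2^{\frac1n}\norm{u_-}_{L^1}+\norm{u_+}_{L^1}&\le\frac1n\int_0^m(2s)^{\frac1n}(f_1)_*\,ds+\frac1n\int_0^{1-m}s^{\frac1n}(f_2)_*\,ds\\
&\le\frac1n\int_0^1s^{\frac1n}f_*\,ds=\norm{u^\star}_{L^1}.
\end{align*}
Thus $(2^{1/n}-1)\norm{u_-}_{L^1}\le\eps\norm{u^\star}_{L^1}$. Together with \eqref{eq:main0}--\eqref{eq:main2}, this yields Theorem \ref{thm:AB} with both powers equal to $2$, without the bounds on $|\nabla u|$.
\end{remark}

\section{Three versions of the torsional rigidity}\label{sec:appl}

In this section $K=-K$, so that $H$ is an arbitrary norm, and $\Omega$ is open with finite measure. For $1<p<\infty$ and $\Lambda,m>0$, consider
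\begin{align*}
T_p(\Omega)&:=\sup_{\psi\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\bigl(\int_\Omega|\psi|\,dx\bigr)^p}{\int_\Omega H(\nabla\psi)^p\,dx},\\
T_{\mathcal F}(\Omega,\Lambda)&:=\sup_{\psi\in W^{1,2}_0(\Omega)}\Bigl(\int_\Omega|\psi|\,dx-\frac12\int_\Omega H(\nabla\psi)^2dx-\Lambda\,|\{\nabla\psi\ne0\}|\Bigr),\\
T_{\mathcal G}(\Omega,m)&:=\sup_{\psi\in W^{1,2}(\Omega)\setminus\{0\}}\frac{\bigl(\int_\Omega|\psi|\,dx\bigr)^2}{\int_\Omega H(\nabla\psi)^2dx+\frac1m\bigl(\int_{\partial\Omega}|\psi|H(\nu_\Omega)\,d\mathcal H^{n-1}\bigr)^2},
\end{align*}
where for $T_{\mathcal G}$ we assume that $\Omega$ is bounded and Lipschitz. That $\Omega^\sharp$ maximizes $T_{\mathcal F}$ and $T_{\mathcal G}$ is shown in \cite{AGNT} for the Euclidean norm; see \cite{PY} for smooth norms.

\begin{cor}\label{cor:SV}
Let $\beta:=1-\alpha(\Omega)^2/C_n^2\in(0,1]$. Then
\[
T_p(\Omega)\le\beta^p\,T_p(\Omega^\sharp),\qquad
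T_{\mathcal F}(\Omega,\Lambda)\le\beta^2\,T_{\mathcal F}(\Omega^\sharp,\Lambda),\qquad
T_{\mathcal G}(\Omega,m)\le\beta^2\,T_{\mathcal G}(\Omega^\sharp,m).
\]
\end{cor}

\begin{proof}
Replacing $\psi$ by $|\psi|$, we only need to consider $\psi\ge0$. Extended by zero, $\psi$ belongs to $\BV_0(\Omega)$, and \eqref{eq:main1} gives
\[
\int_\Omega\psi\,dx\le\beta\int_{\Omega^\sharp}\psi^\star\,dx.
\]
The functions $H(\nabla\psi)$ and $H(\nabla\psi^\star)$ are equimeasurable.

If $\psi\in W^{1,p}_0(\Omega)$, then $\Ds\psi=0$ and $\psi^\star\in W^{1,p}_0(\Omega^\sharp)$. The first inequality follows.

For the second one, let $\phi:=\psi^\star/\beta$. Since $\beta\le1$, the expression defining $T_{\mathcal F}$, evaluated at $\psi$, is at most
\[
\beta^2\Bigl(\int_{\Omega^\sharp}\phi\,dx-\frac12\int_{\Omega^\sharp}H(\nabla\phi)^2dx\Bigr)-\Lambda\,|\{\nabla\phi\ne0\}|\le\beta^2\,T_{\mathcal F}(\Omega^\sharp,\Lambda).
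\]

Finally, if $\Omega$ is Lipschitz and $\psi\in W^{1,2}(\Omega)$, then $\psi^\star\in W^{1,2}(\Omega^\sharp)$, and by \eqref{eq:ustar}
\[
\int_{\partial\Omega}\psi\,H(\nu_\Omega)\,d\mathcal H^{n-1}=|\Ds\psi|_H(\R^n)=\int_{\partial\Omega^\sharp}\psi^\star H(\nu_{\Omega^\sharp})\,d\mathcal H^{n-1}.
\]
So the denominator in $T_{\mathcal G}$ is the same for $\psi$ and $\psi^\star$, which gives the third inequality.
\end{proof}

\begin{remark}
For the Euclidean norm, the power $2$ of the asymmetry in the first inequality is due to \cite{BDV} when $p=2$, and with a computable constant to \cite{GMR}. The Euclidean $p$-Laplacian is treated in \cite{FZ}. In Corollary \ref{cor:SV} the constant is explicit and independent of $H$, $p$, $\Lambda$ and $m$.
\end{remark}

\end{document}
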